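\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Optimal rates of estimation for the stochastic heat equation\\ with pure-jump L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation of the diffusion matrix, the transport vector and the reaction coefficient of a linear parabolic equation on the $d$-dimensional torus, driven by a pure-jump L\'evy space-time white noise of activity index $\alpha$. One path is recorded at the $n$ points of a parabolic grid over a fixed period. We determine the minimax rates for all three coefficients, in every dimension and for every $\alpha\in(0,2)$ for which the point values of the solution exist. They are faster than the rates known for Gaussian noise by the factor $n^{1/\alpha-1/2}$. In particular, the reaction coefficient can be estimated consistently for $d=1$, which is impossible under Gaussian noise. The estimator has two steps: it fits the heat kernel to a bounded number of observations following a large jump, and for $d\le2$ it corrects the reaction coefficient by a Cauchy score of finite-difference residuals. Of the noise, it needs to know only a lower bound for $\alpha$. The matching lower bounds hold even when the law of the noise is known.
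\end{abstract}

\section{Introduction}

Let $M$ be an even integer, and let the data be the $n=M^{d+2}$ values
\begin{equation}\label{data}
u(i/M^2,\,j/M),\qquad i=1,\dots,M^2,\quad j\in(\Z/M\Z)^d,
\end{equation}
of the mild solution to
\begin{equation}\label{spde}
\partial_t u=\nabla\cdot(a\nabla u)+b\cdot\nabla u+cu+\dot L
\quad\text{on }(0,1]\times(\R/\Z)^d,\qquad u(0,\cdot)=0.
\end{equation}
Here $\dot L$ is a L\'evy space-time white noise without Gaussian part: $E[\exp(\ii\int f\,dL)]=\exp\{\iint\Psi(f(t,x))\,dt\,dx\}$, where
\[
\Psi(v)=\ii\gamma v+\int\big(e^{\ii vy}-1-\ii vy\,I(|y|\le1)\big)\,\nu(dy).
\]
Near the origin, the L\'evy measure $\nu$ is comparable to that of an $\alpha$-stable law (Assumption \ref{A}). The parameter $\theta=(a,b,c)$ ranges over a compact set $\Theta$ of triples in which $a$ is a symmetric positive-definite $d\times d$ matrix, $b\in\R^d$ and $c\in\R$. We ask how accurately $\theta$ can be recovered as $M\to\infty$ when $(\gamma,\nu)$ is unknown.

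The likelihood of \eqref{data} has no usable form, since every jump of $L$ occurs off the grid and affects all later observations. The usual moment methods are not available either. For $d\ge2$, the variable $u(t,x)$ has infinite variance even if the jumps are bounded.

For Gaussian noise the problem is well understood; see \cite{Cia18} for a survey. Huebner and Rozovskii \cite{HueRoz95} showed for diagonalizable second-order equations that a coefficient of differential order $k$ is identifiable in finite time if and only if $k\ge1-d/2$. This excludes $c$ when $d=1$. Grid observations were studied in \cite{BibTra20,Cho20,HilTra21,KaiUch21}, among others. Hildebrandt and Trabs \cite{HilTra21} found that, for $d=1$, the diffusivity and the volatility are jointly $\sqrt n$-estimable exactly when the time step is of the order of the squared spatial step, as it is in \eqref{data}. For local measurements at resolution $1/M$ filling the domain, Altmeyer, Tiepner and Wahl \cite{AltTieWah24} proved that the optimal error is of order $M^{1-k-d/2}$ when $k>1-d/2$, and they obtained a logarithmic rate for $c$ when $d=2$. For jump noise, existence and path properties of the solution are known \cite{Cho17,ChoDalHum19}, as are limits of power variations for related fields \cite{BasPilPod21}. As far as we know, neither a consistent estimator of $\theta$ nor a lower bound has been available for the sample \eqref{data}.

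We show that the minimax errors for $a$, $b$ and $c$ are exactly of the orders
\begin{equation}\label{rates}
r_{a,n}=n^{-1/\alpha},\qquad r_{b,n}=Mn^{-1/\alpha},\qquad r_{c,n}=\frac{M^2n^{-1/\alpha}}{\rho_n},
\end{equation}
respectively, where
\[
\rho_n:=\bigg(\sum_{k=1}^Mk^{1-d}\bigg)^{1/2}\asymp
\begin{cases}\sqrt M&(d=1),\\ \sqrt{\log M}&(d=2),\\ 1&(d\ge3).\end{cases}
\]
Formally setting $\alpha=2$ gives the Gaussian orders. Under our assumption all three sequences tend to zero, so the Huebner--Rozovskii condition is not necessary for identifiability under jump noise. For example, if $d=1$ and the noise is Cauchy, normal inverse Gaussian or Student-$t$, the three orders are $n^{-1}$, $n^{-2/3}$ and $n^{-1/2}$.

The estimator is built in two stages.
\begin{enumerate}
\item In Section \ref{sec:fit} we locate a large jump and fit a Gaussian profile to a few neighboring values at two subsequent times. This attains $r_{a,n}$ and $r_{b,n}$, and also $r_{c,n}$ if $d\ge3$ (Theorem \ref{thm1}).
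\item In Section \ref{sec:score} we use the first estimate to form residuals of a high-order difference scheme. One Newton step for a weighted Cauchy score then attains $r_{c,n}$ for $d=1,2$ (Theorem \ref{thm2}).
\end{enumerate}
Theorem \ref{thm3} gives the lower bounds. Section \ref{sec:proofs} contains all proofs.

Both exponents $1/\alpha$ and $1/\alpha-1/2$ have precedents in finite dimension. The first appears in autoregressions with infinite variance \cite{DavKniLiu92}, and the second in drift estimation for locally stable processes \cite{CleGlo15,IvaKulMas15,KulMas26}. The Cauchy score is applied to a L\'evy-driven regression in \cite{MasMerUeh23}, where a first estimate from part of the sample is also followed by a second one from residuals.

The scope of the results is limited in two ways.
\begin{itemize}
\item We treat constant coefficients, periodic boundary conditions and the balanced grid \eqref{data}. We do not decide whether refining the grid in only one direction improves the rates.
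\item The results concern rates, not limit distributions or sharp constants. The estimator involves an order of differencing $m$, whose choice requires a lower bound for $\alpha$.
\end{itemize}

\medskip

We write $P_{n,\theta}$ for the law of \eqref{data}. Limits are taken as $M\to\infty$ through even integers, and estimates are asserted for large $M$. The letters $C$ and $\kappa$ stand for positive constants, which may change between occurrences and depend on neither $n$ nor $\theta$. We write $x\lesssim y$ for $x\le Cy$, and $x\asymp y$ for $x\lesssim y\lesssim x$. Stochastic orders are uniform in $\theta$; thus $X_n=O_p(r_n)$ means
\[
\lim_{R\to\infty}\limsup_n\sup_{\theta\in\Theta}P\big[|X_n|>Rr_n\big]=0 .
\]
Finally, $I(\cdot)$ is an indicator, $e_1$ is the first unit vector, and $\phi(\cdot;\mu,\Sigma)$ is the density of $N_d(\mu,\Sigma)$.

\section{Local fitting of the heat kernel}\label{sec:fit}

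\subsection{Setup}

The following condition is in force throughout.

\begin{assump}\label{A}
There are $0<\alpha<\min\{2,1+2/d\}$, $K\ge1$ and $y_0\in(0,1]$ such that $\nu$ has a density $g$ on $[-y_0,y_0]$ with
\[
g(y)\le K|y|^{-1-\alpha}\quad(0<|y|\le y_0),\qquad g(y)\ge K^{-1}y^{-1-\alpha}\quad(0<y\le y_0).
\]
\end{assump}

No symmetry is required, and the large jumps are arbitrary. If the lower bound holds only for negative $y$, replace $u$ by $-u$. Examples are stable and tempered stable noises, including one-sided ones. The normal inverse Gaussian and Student-$t$ noises satisfy the condition with $\alpha=1$; see \cite[Proposition 2.18]{Rai00}. The restriction $\alpha<1+2/d$ cannot be dropped: otherwise the heat kernel is not locally in $L^\alpha$, and the stochastic integral defining $u(t,x)$ does not exist \cite[Theorem 2.7]{RajRos89}.

We use units in which the grid has mesh one. Put
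\[
\Lambda:=\{1,\dots,M^2\}\times(\Z/M\Z)^d,\qquad \bS:=(0,M^2)\times(\R/M\Z)^d,
\]
with generic points $z=(t,x)\in\Lambda$ and $\zeta=(\tau,\xi)\in\bS$. Let $\ve_n:=n^{-1/\alpha}$, $b_n:=b/M$, $c_n:=c/M^2$, and
\[
G(t,x):=e^{c_nt}\phi(x;-b_nt,2at)\,I(t>0),\qquad \Gamma(t,x):=\sum_{l\in\Z^d}G(t,x+Ml).
\]
Let $L_n$ be the image of $L$ under $(t,x)\mapsto(M^2t,Mx)$. Its jumps form a Poisson process on $\bS\times\R$ with intensity $n^{-1}d\zeta\,\nu(dy)$. By the definition of the mild solution and the scaling of the heat kernel,
\begin{equation}\label{U}
U(z):=M^{-d}u(t/M^2,x/M)=\int_{\bS}\Gamma(z-\zeta)\,L_n(d\zeta).
\end{equation}
With $x_M:=(M/2)e_1$, our estimators use only
\begin{equation}\label{Y}
Y(t,x):=U(t,x)-U(t,x+x_M)=\int_{\bS}H(z-\zeta)\,L_n(d\zeta),
\end{equation}
where $H(t,x):=\Gamma(t,x)-\Gamma(t,x+x_M)$. We set $Y(0,\cdot)=0$. This difference removes the drift and the skewness of the noise, as differences of consecutive increments do for semimartingales \cite{Tod13}.

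\subsection{Construction and rate of convergence}

Write $\D_lf(t,x):=f(t,x+l)-f(t,x)$ for $l\in\Z^d$, and $\D:=\D_{e_1}$. Fix an integer
\begin{equation}\label{m1}
m>(d+2)/\alpha-d,
\end{equation}
and put $\cW:=\{0,\dots,2m+2\}\times\{0,1,2\}^{d-1}$ and $\cW':=\{0,\dots,m+2\}\times\{0,1,2\}^{d-1}$.

Let $\hat z=(\hat t,\hat x)$ maximize $|\D Y|$ over $\Lambda$, and let
\[
Y_i(x):=|Y(\hat t+i,\hat x+x)|,\qquad x\in\cW,\quad i=1,2 .
\]
Among the polynomials $q$ on $\R^d$ of degree at most two, let $\tilde q_i$ be a measurably chosen minimizer of
\begin{equation}\label{fit}
\sum_{x\in\cW'}\big\{\D^m(Y_i-e^{q})(x)\big\}^2
\qquad\text{subject to}\qquad \max_{\cW}|q-\log Y_i|\le M^{-1/2}.
\end{equation}
Write $e^{\tilde q_i}=\tilde J_i\,\phi(\cdot;\tilde\mu_i,\tilde\Sigma_i)$, and define $\tilde\theta=(\tilde a,\tilde b,\tilde c)$ by
\begin{equation}\label{est1}
\tilde a:=\tfrac12(\tilde\Sigma_2-\tilde\Sigma_1),\qquad
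\tilde b:=M(\tilde\mu_1-\tilde\mu_2),\qquad
\tilde c:=M^2\log(\tilde J_2/\tilde J_1).
\end{equation}
Here and in Section \ref{sec:score}, an estimator is given an arbitrary fixed value whenever its definition fails. The proofs show that this happens with probability tending to zero.

\begin{thm}\label{thm1}
Under Assumption \ref{A} and \eqref{m1},
\[
|\tilde a-a|+M^{-1}|\tilde b-b|+M^{-2}|\tilde c-c|=O_p(n^{-1/\alpha}).
\]
\end{thm}

\begin{rem}
Near $\hat z$, the field $Y$ is one heat kernel of size about $1$ plus a background of size $O_p(M^{-d})$. The constraint in \eqref{fit} uses this to localize the problem. The differences $\D^m$ reduce the background to $O_p(n^{-1/\alpha})$, which is why they are needed for the optimal rate.
\end{rem}

\section{Cauchy score correction}\label{sec:score}

For $d\le2$, the heat kernel is not square integrable at infinity. Observations far from the jump then matter for $c$, and $\tilde c$ misses the optimal rate by the factor $\rho_n$. For $d=1$ and $\alpha\ge3/2$, Theorem \ref{thm1} does not even give consistency of $\tilde c$.

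\subsection{Construction and rate of convergence}

Let $d\in\{1,2\}$, and strengthen \eqref{m1} to
\begin{equation}\label{m2}
m\ge2(d+2)^2/\alpha .
\end{equation}
We have not tried to optimize this bound. For $l\in\{0,\dots,m-1\}^d$, let $\ell_l$ be the tensor-product Lagrange polynomial that equals $1$ at $l$ and $0$ at the other points of $\{0,\dots,m-1\}^d$. Define
\begin{equation}\label{scheme}
\omega_l:=e^{c_n}\int\ell_l(v)\,\phi(v;b_n,2a)\,dv,\qquad
Df(t,x):=f(t,x)-\sum_l\omega_lf(t-1,x+l).
\end{equation}
Each $e^{-c_n}\omega_l$ is a polynomial in $(a,b_n)$, and $\sum_l\omega_l=e^{c_n}$. Let $Z:=DY$. Substituting $\tilde\theta$ for $\theta$ gives the weights $\tilde\omega_l$ and the observable residuals $\tilde Z$.

As a scale, let $\hat s$ be the smallest number of the form $2^k$, $k\in\Z$, that is at least the median of $\{|\D^mY(z)|:z\in\Lambda\}$. Introduce the weights
\[
w(t,x):=
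\begin{cases}
\cos(2\pi x/M)&(d=1),\\[2pt]
(t-\hat t)^{-1}\,I\big(\sqrt M\le t-\hat t\le M,\ |x-\hat x|^2\le t-\hat t\big)&(d=2),
\end{cases}
\]
where $|x-\hat x|$ is the distance on the torus. With the Cauchy score function $\psi(y):=y/(1+y^2)$ and $Y_-(t,x):=Y(t-1,x)$, we set
\begin{equation}\label{est2}
B_n:=\sum_{\Lambda}w\,\psi'(\tilde Z/\hat s)\,Y_-,\qquad
\hat\beta:=\frac{\hat s}{B_n}\sum_{\Lambda}w\,\psi(\tilde Z/\hat s),\qquad
\hat c:=M^2\log\big(e^{\tilde c/M^2}+\hat\beta\big).
\end{equation}
Thus $\hat\beta$ is one Newton step from $0$ for the equation $\sum_\Lambda w\,\psi((\tilde Z-\beta Y_-)/\hat s)=0$.

\begin{thm}\label{thm2}
Let $d\in\{1,2\}$. Under Assumption \ref{A} and \eqref{m2}, we have $\hat c-c=O_p(r_{c,n})$.
\end{thm}

\begin{cor}
In every dimension, two solutions of \eqref{spde} with different values of $\theta$ have mutually singular laws. The two noises may differ, provided that each satisfies Assumption \ref{A}.
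\end{cor}

Indeed, one value of $m$ serves both noises. Along a subsequence, the same estimator then converges almost surely to different limits under the two laws.

\subsection{Minimax optimality}

We return to an arbitrary $d\ge1$. Let $\theta_0$ be an interior point of $\Theta$. For $h=(h_a,h_b,h_c)$ with $h_a$ symmetric and all entries in $[-1,1]$, put
\[
\theta_{n,v}:=\theta_0+v\,(r_{a,n}h_a,\ r_{b,n}h_b,\ r_{c,n}h_c),\qquad v\in[0,1].
\]

\begin{thm}\label{thm3}
Fix $(\gamma,\nu)$ satisfying Assumption \ref{A}. For each $R\ge1$ there is a constant $C_R$ such that, for all large $n$ and all $h$ and $v$ as above,
\begin{equation}\label{tv}
\sup_{A}\big|P_{n,\theta_{n,v}}(A)-P_{n,\theta_0}(A)\big|\le\nu(|y|>R)+C_Rv .
\end{equation}
Consequently, if $\vartheta$ is any single entry of $a$, $b$ or $c$, and $r_n$ is the corresponding sequence in \eqref{rates}, then
\begin{equation}\label{minimax}
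\lim_{v\downarrow0}\,\liminf_n\,\inf_{\hat\vartheta}\,\sup_{\theta\in\Theta}
P_{n,\theta}\big[|\hat\vartheta-\vartheta|\ge vr_n\big]\ge\frac12,
\end{equation}
where the infimum is over all estimators.
\end{thm}

The bound \eqref{minimax} is obtained from two parameters that differ only in $\vartheta$. Hence neither knowledge of the noise nor knowledge of the other coefficients can improve any of the rates \eqref{rates}.

\section{Proofs}\label{sec:proofs}

\subsection{Basic estimates}

Fix $p$ with $\max\{\alpha,1\}<p<\min\{2,1+2/d\}$. For a function on $\Lambda$, we write $\|\cdot\|$ for the unnormalized $\ell^2$-norm and $\|\cdot\|_\infty$ for the maximum norm. For a function $f$ on $\bS$ with values in a Euclidean space, put $\|f\|_{L^q}:=(n^{-1}\int_\bS|f|^qd\zeta)^{1/q}$; note that $\bS$ has volume $n$. Let $L_n^\eta$ be the compensated sum of the jumps of $L_n$ with $|y|\le\eta$. Let $\Omega_R$ be the event that no jump exceeds $R$ in absolute value, so that $P[\Omega_R^c]\le\nu(|y|>R)$. Assumption \ref{A} gives
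\begin{equation}\label{nu}
\int_{|y|\le y_0}(1\wedge y^2v^2)\,\nu(dy)\lesssim|v|^\alpha,\qquad
\int(1-\cos vy)\,\nu(dy)\ge\kappa|v|^\alpha-C\qquad(v\in\R).
\end{equation}

\begin{lem}\label{lem:int}
Let $f\in L^p$ be non-random, $0<\eta\le y_0$ and $R\ge1$. The following hold uniformly in $f$ and in the dimension of its range.
\begin{enumerate}
\item $E[|\int f\,dL_n^\eta|^p]\lesssim\eta^{p-\alpha}\|f\|_{L^p}^p$.
\item $E[|\int f\,dL_n|;\Omega_R]\le C_R\|f\|_{L^p}$. In particular, $\int f\,dL_n=O_p(\|f\|_{L^p})$.
\item If $\nu$ is symmetric and $\gamma=0$, then $\int f\,dL_n^\eta$ and $\int f\,dL_n$ are $O_p(\|f\|_{L^\alpha})$.
\item If $f$ is real-valued and $\|f\|_{L^\alpha}>0$, then $P[|\int f\,dL_n|\le v\|f\|_{L^\alpha}]\lesssim v$ for $v>0$.
\end{enumerate}
\end{lem}

\begin{proof}
1. By Jensen's inequality, we may subtract an independent copy. The result is a Poisson sum $\sum_jy_jf(\zeta_j)$ with doubled intensity and independent symmetric signs. Averaging first over the signs bounds its $p$th moment by
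\[
E\Big[\Big(\sum_jy_j^2|f(\zeta_j)|^2\Big)^{p/2}\Big]\le E\Big[\sum_j|y_j|^p|f(\zeta_j)|^p\Big]\lesssim\eta^{p-\alpha}\|f\|_{L^p}^p .
\]

2. On $\Omega_R$, the noise $L_n-L_n^{y_0}$ consists of a constant drift and the jumps with $y_0<|y|\le R$. These contribute at most $C_R\|f\|_{L^1}$ in expectation.

3. Treating separately the jumps with $|yf(\zeta)|>v$, and applying Chebyshev's inequality to the others, we obtain from \eqref{nu} that $P[|\int f\,dL_n^\eta|>v]\lesssim v^{-\alpha}\|f\|_{L^\alpha}^\alpha$. The number and the sizes of the jumps with $|y|>y_0$ do not depend on $n$, and their locations satisfy $E[\sum_j|f(\zeta_j)|^\alpha]\lesssim\|f\|_{L^\alpha}^\alpha$. So they too contribute $O_p(\|f\|_{L^\alpha})$.

4. By \eqref{nu}, the characteristic function of $\int f\,dL_n/\|f\|_{L^\alpha}$ has modulus at most $\exp(C-\kappa|v|^\alpha)$. This variable therefore has a density bounded by a constant.
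\end{proof}

Let $\mathcal L:=M\Z^d+\Z x_M$, and define
\[
\br{z}:=1+|t|^{1/2}+\mathrm{dist}(x,\mathcal L),\qquad
\chi(\zeta):=1+\big\{\mathrm{dist}(\tau,\Z)^{1/2}+\mathrm{dist}(\xi,\Z^d)\big\}^{-d}.
\]
A parabolic ball of radius $r$ has volume proportional to $r^{d+2}$, and $dp<d+2$. Hence $\chi^p$ is integrable over a unit cell. For fixed $s\ge0$ and $0<q\le p$ we have, uniformly in the free variable,
\begin{equation}\label{count}
\sum_{z\in\Lambda}\br{z-\zeta}^{-s}\lesssim\sum_{k=1}^Mk^{d+1-s},\qquad
\int_\bS\chi(\zeta)^q\br{z-\zeta}^{-s}d\zeta\lesssim\sum_{k=1}^Mk^{d+1-s}.
\end{equation}
We assign the order $0$ to the identity, the order $1$ to $\D_l$ for a fixed $l$, and the order $m$ to $\D^m$ and $D$.

\begin{lem}\label{lem:ker}
Let $F$ be one of these operators, and let $r$ be its order. For $z\in\Lambda$ and $\zeta\in\bS$,
\begin{equation}\label{ker}
|FH(z-\zeta)|\lesssim\chi(\zeta)\br{z-\zeta}^{-d-r}.
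\end{equation}
The factor $\chi(\zeta)$ may be omitted when $\br{z-\zeta}$ exceeds a constant. Moreover,
\begin{equation}\label{images}
|F(H-G)(t,x)|\lesssim M^{-d-r}\qquad(t\le M^2,\ |x|\le M/4).
\end{equation}
\end{lem}

\begin{proof}
All terms vanish for $t\le0$. For $0<t\le M^2$ we have $|b_nt|\lesssim\sqrt t$ and $|c_nt|\lesssim1$, so that
\begin{equation}\label{gauss}
|\partial_x^jG(t,x)|\lesssim t^{-(d+j)/2}e^{-\kappa|x|^2/t}
\end{equation}
for each fixed $j\ge0$. We claim that, when $\sqrt t+|x|$ exceeds a constant,
\begin{equation}\label{free}
|FG(t,x)|\lesssim(1+t)^{-(d+r)/2}e^{-|x|/\sqrt{1+t}}.
\end{equation}
For $t<2$, this follows by applying \eqref{gauss} to each term of $FG$. Let $t\ge2$ and $F=D$. With $f(v):=G(t-1,x+v)$, the semigroup property gives
\[
DG(t,x)=e^{c_n}\int f(v)\phi(v;b_n,2a)\,dv-\sum_l\omega_lf(l).
\]
By \eqref{scheme}, the right side vanishes for polynomials of degree less than $m$. We may therefore replace $f$ by its Taylor remainder of order $m$ at $0$. By \eqref{gauss}, this remainder is at most $C|v|^me^{|v|}$ times the right side of \eqref{free}, which proves the claim for $D$. The same Taylor argument applies to the other operators.

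Now $H(t,x)=\sum_{l\in\mathcal L}\pm G(t,x+l)$, with the plus sign for $l=0$. Apart from a nearest one, all terms have $|x+l|\ge M/4$. By \eqref{free}, each of these contributes at most $CM|x+l|^{-d-r-1}$ to $FH$, and the sum of the contributions is $O(M^{-d-r})$. This proves \eqref{images}. Since $\br{z-\zeta}\lesssim M$, it remains to bound the nearest term in \eqref{ker}. At large distances we use \eqref{free}. At bounded distances we apply $G(t,x)\lesssim(|t|^{1/2}+|x|)^{-d}$ to each term of $FG$, which gives $C\chi(\zeta)$.
\end{proof}

We have $d\alpha<d+2<(d+m)\alpha$. Thus \eqref{count} and \eqref{ker} imply, uniformly in $z$,
\begin{equation}\label{Lalpha}
\|H(z-\cdot)\|_{L^\alpha}\lesssim M^{-d},\qquad
\|\D^mH(z-\cdot)\|_{L^\alpha}+\|DH(z-\cdot)\|_{L^\alpha}\lesssim\ve_n .
\end{equation}
They also imply
\begin{equation}\label{l2ker}
\|H(\cdot-\zeta)\|\lesssim\rho_n\chi(\zeta),\qquad\|\D_lH(\cdot-\zeta)\|\lesssim\chi(\zeta).
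\end{equation}
By Lemma \ref{lem:int}.2, it follows that
\begin{equation}\label{l2}
\|Y\|=O_p(\rho_n),\qquad\|\D_lY\|=O_p(1).
\end{equation}

We shall also need the Poisson summation formula. For $k\in[-\pi,\pi]^d$ and $l\in\Z^d$, put $k_l:=k+2\pi l$ and $\lambda_l:=k_l\cdot ak_l-\ii\,b_n\cdot k_l-c_n$. Then, for $s>0$,
\begin{equation}\label{poisson}
\sum_{x\in\Z^d}G(s,x-\xi)e^{-\ii k\cdot x}=\sum_{l\in\Z^d}e^{-s\lambda_l-\ii k_l\cdot\xi}.
\end{equation}
Here $|\lambda_l|+|k_l|\lesssim1+|l|^2$, and $\mathrm{Re}\,\lambda_l\ge\kappa|l|^2$ for $l\ne0$.

Finally, any linear combination $f$ of the functions $H(z-\cdot)$ satisfies $f(\tau,\xi+x_M)=-f(\tau,\xi)$. Hence $\int\Psi(f)\,d\zeta=\int\mathrm{Re}\,\Psi(f)\,d\zeta$. The law of $Y$ is therefore unchanged if $\gamma$ is replaced by $0$ and $\nu$ by its symmetrization, which again satisfies Assumption \ref{A}. \emph{In Sections \ref{sec:p1} and \ref{sec:p2} we accordingly assume that $\gamma=0$ and that $\nu$ is symmetric.} For $0<\eta\le y_0$ we then have
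\begin{equation}\label{split}
Y(z)=\sum_jJ_jH(z-\zeta_j)+Y^\eta(z),\qquad Y^\eta(z):=\int H(z-\zeta)\,L^\eta_n(d\zeta).
\end{equation}
The finite sum runs over the jumps with $|J_j|>\eta$, located at $\zeta_j=(\tau_j,\xi_j)$. We call these jumps large. They are independent of $Y^\eta$.

\subsection{Proof of Theorem \ref{thm1}}\label{sec:p1}

The proof rests on two lemmas.

\begin{lem}\label{lem:loc}
For each $\delta>0$ there are $\eta\in(0,y_0]$, $R\ge1$ and events $E_n$, with $P[E_n]\ge1-\delta$ for all large $n$ and all $\theta$, on which the following hold.
\begin{enumerate}
\item There are at most $R$ large jumps. They satisfy $|J_j|\le R$, $\chi(\zeta_j)\le R$, $\tau_j\le(1-1/R)M^2$, and $\br{\zeta_j-\zeta_{j'}}\ge M/R$ for $j\ne j'$.
\item One of them, denoted by $(\zeta_*,J_*)$, satisfies $\tau_*<\hat t$ and $\br{\hat z-\zeta_*}\le R$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:inj}
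Let $q$ be a quadratic polynomial with negative-definite Hessian, and let $f$ be a polynomial of degree at most two. If $\D^m(fe^q)=0$ on $\cW'$, then $f=0$.
\end{lem}

Since $\delta$ is arbitrary, it suffices to argue on $E_n$, with constants depending on $\delta$. Replacing $(\xi_*,J_*)$ by $(\xi_*+x_M,-J_*)$ does not change \eqref{split}. We may thus choose representatives with $|\hat x-\xi_*|\le R$. Write
\begin{equation}\label{background}
Y(z)=J_*G(z-\zeta_*)+V(z).
\end{equation}
For $i=1,2$ we claim that
\begin{equation}\label{V}
\max_{x\in\cW}|V(\hat t+i,\hat x+x)|=O_p(M^{-d}),\qquad
\max_{x\in\cW'}|\D^mV(\hat t+i,\hat x+x)|=O_p(\ve_n).
\end{equation}
By Lemma \ref{lem:ker}, the term $J_*(H-G)$ and the other large jumps contribute $O(M^{-d})$ to the first maximum and $O(M^{-d-m})=O(\ve_n)$ to the second. Given the large jumps, the points in \eqref{V} lie in a non-random set of bounded cardinality. Lemma \ref{lem:int}.3 and \eqref{Lalpha} therefore bound the contribution of $Y^\eta$, and \eqref{V} follows.

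Define $q_i$ by $e^{q_i(x)}=|J_*|\,G(s_i,\hat x+x-\xi_*)$, where $s_i:=\hat t+i-\tau_*\in[1,R^2+2]$. The polynomials $q_i$ lie in a fixed compact set of quadratics with negative-definite Hessian. By \eqref{V}, outside an event of vanishing probability we have $Y_i=e^{q_i}+\mathrm{sgn}(J_*)V(\hat t+i,\hat x+\cdot)$ on $\cW$, and $q_i$ satisfies the constraint in \eqref{fit}.

The quantity $|q|_\cW:=\max_\cW|q|$ is a norm on polynomials of degree at most two. So the constraint set is compact, the minimizer exists, and $|\tilde q_i-q_i|_\cW\le2M^{-1/2}$. Comparing the values of the criterion at $\tilde q_i$ and $q_i$, we get
\[
\max_{\cW'}|\D^m(e^{\tilde q_i}-e^{q_i})|=O_p(\ve_n).
\]
By Taylor's formula, Lemma \ref{lem:inj} and compactness, the left side is at least $\kappa|\tilde q_i-q_i|_\cW-C|\tilde q_i-q_i|_\cW^2$. Hence $|\tilde q_i-q_i|_\cW=O_p(\ve_n)$.

The mass, mean and covariance of $e^q$ depend smoothly on $q$. For $q=q_i$ they equal
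\[
|J_*|e^{c_ns_i},\qquad\xi_*-\hat x-b_ns_i,\qquad2as_i .
\]
As $s_2-s_1=1$ and $|J_*|>\eta$, the theorem follows from \eqref{est1}. \qed

\subsubsection{Proof of Lemma \ref{lem:loc}}

For $s\in[1,2]$ and $\xi\in[0,1]^d$ we have $G(s,-\xi)\ge\kappa$, while $G(s,ke_1-\xi)\le\kappa/2$ for a fixed large integer $k$. One of the $k$ intermediate differences is thus at least $\kappa/(2k)$ in absolute value. By \eqref{images}, there is then a constant $\kappa_1>0$ with the following property: for each $\zeta$ with $\tau\le M^2-2$, some $z\in\Lambda$ within a bounded distance of $\zeta$ satisfies $|\D H(z-\zeta)|\ge\kappa_1$.

Since $\nu$ is infinite, we can choose $\eta_0\le y_0$ such that, with probability at least $1-\delta/3$, some jump exceeds $\eta_0$ in absolute value. By Lemma \ref{lem:int}.1 and \eqref{l2ker}, we can next choose $\eta<\eta_0$ such that
\[
P\big[\|\D Y^\eta\|>\kappa_1\eta_0/4\big]\le\delta/3 .
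\]
The large jumps of $L$ are finite in number and uniformly located, and the law of $\chi(\zeta_j)$ does not depend on $n$. Hence item 1 holds with probability at least $1-\delta/3$ for some $R=R_1$, and then also for every larger $R$. Let $E_n$ be the intersection of these three events.

On $E_n$, evaluating $\D Y$ next to a jump that exceeds $\eta_0$ gives $|\D Y(\hat z)|\ge3\kappa_1\eta_0/4-o(1)$, because the other large jumps are at distance at least $M/R_1$. Suppose, on the other hand, that $z$ satisfies $t\le\tau_j$ or $\br{z-\zeta_j}>R$ for each $j$. Then Lemma \ref{lem:ker} gives $|\D Y(z)|\le\kappa_1\eta_0/4+CR_1^2R^{-d-1}$. For $R$ large this is less than $\kappa_1\eta_0/2$, so $z\ne\hat z$. This proves item 2. \qed

\subsubsection{Proof of Lemma \ref{lem:inj}}

Fix $(x_2,\dots,x_d)\in\{0,1,2\}^{d-1}$, and regard $fe^q$ as a function of $x_1$. By hypothesis, it agrees with a polynomial of degree less than $m$ at the $2m+3$ points $0,\dots,2m+2$. By Rolle's theorem, its $m$th derivative has at least $m+3$ zeros. This derivative is $e^q$ times a polynomial of degree at most $m+2$, so it vanishes identically. Thus $fe^q$ is a polynomial in $x_1$. Since it tends to zero at infinity, it is zero. In particular $f$ vanishes on $\{0,1,2\}^d$, and so $f=0$. \qed

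\subsection{Proof of Theorem \ref{thm2}}\label{sec:p2}

Put $v_n:=M^{3/2}$ for $d=1$ and $v_n:=\rho_n$ for $d=2$. The definition of $w$ gives
\begin{equation}\label{w}
\|w\|\lesssim v_n,\qquad\|w\|_\infty\sqrt M\lesssim v_n,\qquad\|w\|_\infty\rho_n^2\lesssim v_n .
\end{equation}
We shall prove the following three statements.

\begin{lem}\label{lem:scale}
Both $\hat s/\ve_n$ and $\ve_n/\hat s$ are $O_p(1)$.
\end{lem}

\begin{lem}\label{lem:score}
We have $\sum_\Lambda w\,\psi(Z/\hat s)=O_p(v_n)$.
\end{lem}

\begin{lem}\label{lem:info}
We have $v_n\rho_n/|B_n|=O_p(1)$.
\end{lem}

Let $\beta:=e^{c_n}-e^{\tilde c/M^2}=\sum_l(\omega_l-\tilde\omega_l)$. By Theorem \ref{thm1}, $\omega_l-\tilde\omega_l=O_p(\ve_n)$ for each $l$. With $Z':=\sum_l(\omega_l-\tilde\omega_l)\D_lY_-$, it follows from \eqref{l2} that
\begin{equation}\label{resid}
\tilde Z=Z+\beta Y_-+Z',\qquad\beta=O_p(\ve_n),\qquad\|Z'\|=O_p(\ve_n).
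\end{equation}
Since $\psi'$ and $\psi''$ are bounded,
\[
\Big|\psi(\tilde Z/\hat s)-\psi'(\tilde Z/\hat s)\frac{\beta Y_-}{\hat s}-\psi(Z/\hat s)\Big|
\lesssim\frac{\beta^2Y_-^2}{\hat s^2}+\frac{|Z'|}{\hat s}.
\]
Multiply by $w$ and sum over $\Lambda$. Using \eqref{l2}, \eqref{w}, \eqref{resid} and Lemmas \ref{lem:scale} and \ref{lem:score}, we obtain
\[
\frac{(\hat\beta-\beta)B_n}{\hat s}=\sum_\Lambda w\,\psi(Z/\hat s)+O_p\big(\|w\|_\infty\rho_n^2+\|w\|\big)=O_p(v_n).
\]
Lemma \ref{lem:info} now gives $\hat\beta-\beta=O_p(\ve_n/\rho_n)$. Since $e^{\hat c/M^2}=e^{c_n}+\hat\beta-\beta$, we conclude that $\hat c-c=O_p(M^2\ve_n/\rho_n)$. \qed

\subsubsection{Proof of Lemma \ref{lem:scale}}

For $s>0$, the function $\D^mG(s,\cdot)$ is real analytic, and its Fourier transform shows that it is not identically zero. By continuity and compactness in $(a,b_n,c_n)$, the integral of $|\D^mG|^\alpha$ over $[1/2,1]\times[0,1]^d$ is therefore at least $\kappa$. Together with \eqref{images} and \eqref{Lalpha}, this yields $\|\D^mH(z-\cdot)\|_{L^\alpha}\asymp\ve_n$ uniformly in $z\in\Lambda$.

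If the median of the $|\D^mY(z)|$ lies in a given half-line, so do at least half of these variables. By Markov's inequality, the probability of this is at most twice the largest probability for a single variable. Items 3 and 4 of Lemma \ref{lem:int} complete the proof. \qed

\subsubsection{Proof of Lemma \ref{lem:score}}

Fix $\delta>0$, and take $\eta$ and $E_n$ from Lemma \ref{lem:loc}. By Lemma \ref{lem:scale}, after discarding a further event of probability at most $\delta$, we may assume that $\hat s$ belongs to a non-random set of boundedly many numbers $s\asymp\ve_n$. Given the large jumps, $\hat z$ also has boundedly many possible values on $E_n$, and each of them determines $w$ and $(\zeta_*,J_*)$. By a union bound, we may therefore treat $\hat s=s$, $\hat z$, $w$ and $(\zeta_*,J_*)$ as non-random when estimating functionals of $Y^\eta$. We keep this setting in the next proof as well.

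Let $Z^\eta:=DY^\eta$, and let $\varphi$ be $\psi$ or $\psi'$. Both functions are bounded and Lipschitz. For $A\ge1$, summation over parabolic shells gives $\sum_z(1\wedge A\br{z-\zeta}^{-d-m})\lesssim A^{(d+2)/(d+m)}$. Thus \eqref{ker}, \eqref{split} and \eqref{m2} show that, on $E_n$,
\begin{equation}\label{remove}
\sum_\Lambda\big|\varphi(Z/s)-\varphi(Z^\eta/s)\big|\lesssim\ve_n^{-(d+2)/(d+m)}\le\sqrt M .
\end{equation}

Next we show that, for every non-random $f:\Lambda\to\R$,
\begin{equation}\label{var}
\mathrm{var}\Big[\sum_\Lambda f\,\varphi(Z^\eta/s)\Big]\lesssim\|f\|^2 .
\end{equation}
We use the Poincar\'e inequality \cite[Theorem 18.7]{LasPen18}: if $N$ is a Poisson process with intensity $\mu$ and $F(N)$ is square integrable, then $\mathrm{var}[F(N)]\le\int E[\{F(N+\delta_e)-F(N)\}^2]\,\mu(de)$. Adding a jump $(\zeta,y)$ changes the sum in \eqref{var} by at most
\[
C\sum_z|f(z)|\,\big(1\wedge|y\,DH(z-\zeta)|/s\big).
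\]
Put $m':=(d+m)\alpha/2>d+2$. By Minkowski's inequality, \eqref{nu} and \eqref{ker}, the integral of the square of this expression with respect to $\nu$ over $|y|\le\eta$ is at most
\[
Cs^{-\alpha}\chi(\zeta)^\alpha\Big(\sum_z|f(z)|\br{z-\zeta}^{-m'}\Big)^2
\lesssim n\,\chi(\zeta)^\alpha\sum_zf(z)^2\br{z-\zeta}^{-m'} .
\]
The last step uses the Cauchy--Schwarz inequality and \eqref{count}. Integrating with respect to $n^{-1}d\zeta$ and using \eqref{count} again proves \eqref{var}.

Since $Z^\eta(z)$ is symmetric and $\psi$ is odd, $E[\psi(Z^\eta(z)/s)]=0$. By \eqref{remove} and \eqref{var}, the sum in the lemma is $O_p(\|w\|_\infty\sqrt M+\|w\|)$, which is $O_p(v_n)$ by \eqref{w}. \qed

\subsubsection{Proof of Lemma \ref{lem:info}}

By \eqref{l2}, \eqref{resid} and \eqref{remove}, we have $\|\psi'(\tilde Z/s)-\psi'(Z^\eta/s)\|=O_p(\rho_n+M^{1/4})$. Since $\rho_n\to\infty$, the Cauchy--Schwarz inequality and \eqref{w} give
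\[
B_n=B_n'+o_p(v_n\rho_n),\qquad B_n':=\sum_\Lambda w\,\psi'(Z^\eta/s)\,Y_- .
\]
By translation invariance, $\bar\psi(t):=E[\psi'(Z^\eta(t,x)/s)]$ does not depend on $x$. We have $\psi'(y)=\int_0^\infty ve^{-v}\cos(vy)\,dv$. Moreover, $E[\cos(vZ^\eta(z)/s)]\ge\exp(-Cv^\alpha)$ by symmetry, \eqref{nu} and \eqref{Lalpha}. Consequently,
\begin{equation}\label{psibar}
\kappa\le\bar\psi(t)\le1 .
\end{equation}

\paragraph{The case $d=2$.}
Here $v_n\rho_n\asymp\log M$. The support $\Lambda'$ of $w$ has $O(M^2)$ points, all satisfying $\br{z-\hat z}\lesssim\sqrt M$. On $E_n$ we have $\hat t+M\le M^2$, so $\|w\|^2\asymp\log M$. As in \eqref{background}, write $Y_-=J_*G_*+V_-$ on $\Lambda'$, where $G_*(z):=G(t-1-\tau_*,x-\xi_*)$. The explicit form of $G$ shows that $G_*\asymp w$ on $\Lambda'$. By \eqref{psibar} and \eqref{var}, the sum $\sum_{\Lambda'}wG_*\psi'(Z^\eta/s)$ has mean at least $\kappa\log M$ and variance $O(M^{-1}\log M)$.

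We claim that $\|I_{\Lambda'}V_-\|=o_p(1)$. By Lemma \ref{lem:ker}, the large jumps contribute $O(M^{-2})$ to $V_-$ at each point of $\Lambda'$, and hence $O(M^{-1})$ to the norm. For $Y^\eta$, consider the $\ell^2(\Lambda')$-norm of $z\mapsto H(t-1-\tau,x-\xi)$. It is always $O(\rho_n\chi(\zeta))$ by \eqref{l2ker}. It is $O(M\cdot M^{-3/2})$ if $\br{\hat z-\zeta}>M^{3/4}$, and the other points $\zeta$ lie in $O(M^3)$ of the $M^4$ unit cells. Its $L^p$-norm is thus $O(\rho_nM^{-1/p}+M^{-1/2})$, and Lemma \ref{lem:int}.1 proves the claim.

The contribution of $V_-$ to $B_n'$ is therefore $o_p(\|w\|)$. We conclude that $|B_n'|\ge\kappa\eta\log M-o_p(\log M)$ on $E_n$, as required.

\paragraph{The case $d=1$.}
Here $v_n\rho_n=M^2$. Put $X:=w\{\psi'(Z^\eta/s)-\bar\psi\}$. Let $\mathcal A$ be the circular moving average over $M':=\lceil M^{1/4}\rceil$ consecutive spatial sites, and let $\mathcal A^*$ be its adjoint. We have $\|X\|\lesssim\sqrt n$ and $\|Y_--\mathcal AY_-\|\le M'\|\D Y\|$. Applying \eqref{var} to each entry of $\mathcal A^*X$ gives $E[\|\mathcal A^*X\|^2]\lesssim n/M'$. By \eqref{l2},
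\[
\Big|\sum_\Lambda XY_-\Big|\le\|X\|\,\|Y_--\mathcal AY_-\|+\|\mathcal A^*X\|\,\|Y_-\|=O_p\big(M^{7/4}+M^{15/8}\big).
\]
Hence $B_n'=\int f\,dL_n+o_p(M^2)$ with the non-random function
\[
f(\zeta):=\sum_{t=1}^{M^2}\bar\psi(t)\sum_{x\in\Z/M\Z}\cos(kx)\,H(t-1-\tau,x-\xi),\qquad k:=2\pi/M .
\]
Write $t':=t-1-\tau$. The inner sum equals $2\sum_{x\in\Z}\cos(kx)G(t',x-\xi)$. It vanishes for $t'\le0$ and is $O(\chi(\zeta))$ for $0<t'<1$. For $t'\ge1$, formula \eqref{poisson} shows that it equals
\[
2e^{(c_n-ak^2)t'}\cos\{k(\xi-b_nt')\}+O(e^{-\kappa t'}).
\]
The exponential factor is bounded below, because $t'\le M^2$. For a small constant $\kappa_2>0$, the cosine is at least $1/2$ whenever $|\xi|\le\kappa_2M$ and $\kappa_2M^2\le M^2-\tau\le2\kappa_2M^2$. For such $\zeta$, \eqref{psibar} gives $f(\zeta)\ge\kappa M^2-C\chi(\zeta)$. This region occupies a fixed proportion of $\bS$, and $\chi$ is bounded by a constant on half of every unit cell. Thus $\|f\|_{L^\alpha}\gtrsim M^2$. Applying Lemma \ref{lem:int}.4 to each of the boundedly many values of $s$ completes the proof. \qed

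\subsection{Proof of Theorem \ref{thm3}}

We now work with $U$ and the original noise, which need not be symmetric. A subscript $v$ refers to the parameter $\theta_{n,v}$, and a dot denotes $\partial_v$. The parameters $\theta_{n,v}$ lie in $\Theta$ for large $n$, and all bounds are uniform in $v$ and $h$.

We select one small jump just before each grid point and condition on everything except the sizes of these $n$ jumps. The data then become an affine image of $n$ independent variables with a smooth density. Using the smoothness of jump sizes in this way is familiar from the Malliavin calculus for jump processes; see \cite{BalCle11}. What has to be shown here is that the inverse of the affine map can be controlled uniformly in $n$. For $0<\varrho<1/4$, define the disjoint boxes
\[
\mathcal B_z:=z+(-1/2,0)+[-\varrho,\varrho]^{1+d}\subset\bS,\qquad z\in\Lambda .
\]

\begin{lem}\label{lem:inv}
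There are $\varrho\in(0,1/4)$ and non-random linear operators $T_v$ on $\mathbb C^\Lambda$ with the following properties.
\begin{enumerate}
\item For any points $\zeta_z\in\mathcal B_z$, the matrix $A_v:=(\Gamma_v(z'-\zeta_z))_{z',z\in\Lambda}$ is invertible, and $\|A_v^{-1}f\|\lesssim\|T_vf\|$ for all $f$, uniformly in these points.
\item For $\zeta\in\bS$, we have $\|T_v\dot\Gamma_v(\cdot-\zeta)\|\lesssim\ve_n\chi(\zeta)$.
\end{enumerate}
\end{lem}

Fix a probability density $g_0$ that is the square of a smooth function with compact support in $(1/2,1)$.

\begin{lem}\label{lem:affine}
Let $X\in\R^n$ have independent entries with density $g_0$. Let $N_v$ be invertible matrices and $V_v$ vectors, both continuously differentiable in $v$. Then the total variation distance between the laws of $N_vX+V_v$ and $N_0X+V_0$ is at most
\[
C\int_0^vE\big[\|N_{v'}^{-1}(\dot N_{v'}X+\dot V_{v'})\|\big]\,dv',
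\]
where $C$ depends only on $g_0$.
\end{lem}

Put $s_i:=2^{-i}\ve_n$ for $i\ge0$. By Assumption \ref{A}, for large $n$,
\[
\nu(dy)\ge\kappa\sum_{i\ge0}s_i^{-\alpha-1}g_0(y/s_i)\,dy .
\]
We may thus realize the jumps of $L_n$ as a superposition of independent Poisson processes, namely one of type $i$ for each $i\ge0$ and a remainder. The locations of type $i$ have intensity $\kappa2^{i\alpha}d\zeta$, and the sizes of type $i$ are $s_i$ times independent variables with density $g_0$.

Let $i_z$ be the smallest type present in $\mathcal B_z$, and select one jump of that type in $\mathcal B_z$ uniformly at random. Denote its location by $\zeta_z$ and its size by $s_{i_z}X_z$. Let $\cG$ be the $\sigma$-field generated by all locations, types and selections, and by the sizes of the unselected jumps. The construction has three consequences.
\begin{itemize}
\item The variables $X_z$ are i.i.d.\ with density $g_0$, and they are independent of $\cG$.
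\item The family $(i_z)$, the family $(\zeta_z)$ and the jumps with $|y|>\ve_n$ are independent. Indeed, $\zeta_z$ is uniform on $\mathcal B_z$ given the numbers of jumps of all types, and jumps with $|y|>\ve_n$ belong to the remainder.
\item We have $P[i_z>i]\le\exp(-\kappa2^{i\alpha})$, so every moment of $2^{i_z}$ is bounded.
\end{itemize}

For fixed $n$, the kernels in \eqref{U} and their first two derivatives in $v$ are bounded in $L^p$, by \eqref{gauss}. By the stochastic Fubini theorem, $U_v$ has a continuously differentiable version with $\dot U_v=\int\dot\Gamma_v(\cdot-\zeta)\,L_n(d\zeta)$. With $S:=\mathrm{diag}(s_{i_z})$, we can write $U_v=A_vSX+V_v$. Here $V_v$ collects the drift, the compensator and the unselected jumps, so it is $\cG$-measurable. Since $\Omega_R\in\cG$, applying Lemma \ref{lem:affine} conditionally on $\cG$ bounds the left side of \eqref{tv} by
\begin{equation}\label{tv2}
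P[\Omega_R^c]+C\int_0^vE\big[\|S^{-1}A_{v'}^{-1}\dot U_{v'}\|;\Omega_R\big]\,dv' .
\end{equation}

It remains to bound the integrand by $C_R$. Drop the subscript, and write $\dot U=\dot U^{(1)}+\dot U^{(2)}$, where $\dot U^{(1)}$ is the integral with respect to $L_n^{\ve_n}$. Lemmas \ref{lem:int} and \ref{lem:inv} give
\[
E\big[\|T\dot U^{(1)}\|^p\big]^{1/p}\lesssim\ve_n^{2-\alpha/p},\qquad
E\big[\|T\dot U^{(2)}\|;\Omega_R\big]\le C_R\,\ve_n .
\]
For fixed $q\ge p/(p-1)$ we have $E[\max_z2^{qi_z}]^{1/q}\lesssim n^{1/q}$. By H\"older's inequality and Lemma \ref{lem:inv}.1,
\[
E\big[\|S^{-1}A^{-1}\dot U^{(1)}\|\big]\lesssim n^{1/q}\ve_n^{1-\alpha/p},
\]
which tends to zero if $q$ is large. Next, $S$ is independent of $(A,\dot U^{(2)},\Omega_R)$. For non-random $f$ we have $E[\|S^{-1}f\|^2]=\ve_n^{-2}E[4^{i_z}]\,\|f\|^2$. Hence
\[
E\big[\|S^{-1}A^{-1}\dot U^{(2)}\|;\Omega_R\big]\lesssim\ve_n^{-1}E\big[\|T\dot U^{(2)}\|;\Omega_R\big]\le C_R .
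\]
This proves \eqref{tv}.

For \eqref{minimax}, let $h$ perturb only the entry $\vartheta$ (and its mirror entry, if $\vartheta$ is an off-diagonal entry of $a$). The values of $\vartheta$ under $\theta_0$ and $\theta_{n,2v}$ differ by $2vr_n$. No estimator can be at distance less than $vr_n$ from both. By \eqref{tv}, the two error probabilities therefore add up to at least $1-\nu(|y|>R)-2C_Rv$. Now let $v\downarrow0$ and then $R\to\infty$. \qed

\subsubsection{Proof of Lemma \ref{lem:inv}}

We omit the subscript $v$. Let $\hat f(t,k):=\sum_xf(t,x)e^{-\ii k\cdot x}$ be the spatial Fourier transform, with $k\in(2\pi/M)\Z^d\cap(-\pi,\pi]^d$. The transform of $x\mapsto\Gamma(s,x-\xi)$ is given by \eqref{poisson}. Define
\[
\widehat{Tf}(t,k):=\hat f(t,k)-e^{-\lambda_0}\hat f(t-1,k),\qquad\hat f(0,\cdot):=0 .
\]

\paragraph{Proof of item 1.}
A function $\Phi(\sigma,k)=\sum_{i\ge0}\Phi_i(k)\sigma^i$, bounded and analytic in $|\sigma|<1$, defines an operator on $\mathbb C^\Lambda$ by $\hat f(t,k)\mapsto\sum_{0\le i<t}\Phi_i(k)\hat f(t-i,k)$. We call $\Phi$ its symbol. By Parseval's identity, the operator norm is at most $\sup|\Phi|$. Composition of such operators corresponds to multiplication of symbols. The symbol of $T$ is $1-\sigma e^{-\lambda_0}$. Put
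\[
Q_0:=1,\qquad Q_l:=\frac{1-\sigma e^{-\lambda_0}}{1-\sigma e^{-\lambda_l}}\quad(l\ne0).
\]
These functions are analytic in $\sigma$ and uniformly bounded on $|\sigma|\le1$.

Write $\zeta_z=z+(-1/2,0)+\delta_z$, with $\delta_z\in[-\varrho,\varrho]^{1+d}$, and put $\kappa_l:=(\lambda_l,-\ii k_l)\in\mathbb C^{1+d}$. The column of $A$ indexed by $z=(t,x)$ vanishes before time $t$. By \eqref{poisson}, its transform at time $t+i$, $i\ge0$, is
\[
e^{-\ii k\cdot x}\sum_le^{-(i+1/2)\lambda_l}\,e^{\delta_z\cdot\kappa_l}.
\]
We expand the last factor in powers of $\delta_z$, as in the perturbation argument of Duffin and Eachus \cite{DufEac42} for nonharmonic Fourier series. With $j$ running over multi-indices, this gives
\[
TA=\sum_j\frac1{j!}\,K_j\,\mathrm{diag}(\delta_z^j),\qquad
\text{where $K_j$ has the symbol }\sum_lQ_le^{-\lambda_l/2}\kappa_l^j .
\]
The bounds following \eqref{poisson} yield, in operator norm,
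\begin{equation}\label{perturb}
\|TA-K_0\|\lesssim\sum_le^{-\kappa|l|^2}\big(e^{C\varrho(1+|l|^2)}-1\big).
\end{equation}
The right side does not depend on $n$ and tends to zero as $\varrho\to0$.

Consider the symbol $\Phi:=\sum_lQ_le^{-\lambda_l/2}$ of $K_0$. It is continuous in $(\sigma,k,a,b_n,c_n)$ for $|\sigma|\le1$, $k\in[-\pi,\pi]^d$ and small $(b_n,c_n)$. When $b_n=0$ and $c_n=0$, all $\lambda_l$ are real and nonnegative, and $\Phi$ has no zero. To see this, note that $\Phi=e^{-\lambda_0/2}$ if $\sigma e^{-\lambda_0}=1$. Otherwise,
\[
\mathrm{Re}\,\frac{\Phi}{1-\sigma e^{-\lambda_0}}=\sum_le^{-\lambda_l/2}\,\mathrm{Re}\,\frac1{1-\sigma e^{-\lambda_l}}\ge\frac12\sum_le^{-\lambda_l/2}>0 .
\]
By compactness, $|\Phi|\ge\kappa$ for all large $n$. Thus $1/\Phi$ is a symbol, and $\|K_0^{-1}\|\lesssim1$. By \eqref{perturb}, for a sufficiently small fixed $\varrho$ the operator $TA$ is invertible with $\|(TA)^{-1}\|\lesssim1$. Item 1 follows from $A^{-1}=(TA)^{-1}T$.

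\paragraph{Proof of item 2.}
By \eqref{rates}, the derivative of $(a,b_n,c_n)$ with respect to $v$ is $\ve_n(h_a,h_b,h_c/\rho_n)$. Therefore
\[
|\dot\lambda_0|\lesssim\ve_n(|k|+\rho_n^{-1}),\qquad|\dot\lambda_l|\lesssim\ve_n(1+|l|^2).
\]
Let $s\in(0,1]$ be the distance from $\tau$ to the next larger integer. Put $F_i:=\dot\Gamma(i+s,\cdot-\xi)$ for $0\le i<M^2$; we use $\|\cdot\|$ also for the spatial $\ell^2$-norm. The function $\dot\Gamma(\cdot-\zeta)$ vanishes up to time $\tau$, and its subsequent time slices are $F_0,F_1,\dots$.

We have $\dot G(t,\cdot)=\ve_nt\{\nabla\cdot h_a\nabla+h_b\cdot\nabla+h_c/\rho_n\}G(t,\cdot)$. So \eqref{gauss} gives $|\dot G(t,x)|\lesssim\ve_nt^{-d/2}e^{-\kappa|x|^2/t}$ for $0<t\le2$. Summing over the lattice, we get $\|F_0\|+\|F_1\|\lesssim\ve_n\chi(\zeta)$. This bounds the first two slices of $T\dot\Gamma(\cdot-\zeta)$ after time $\tau$.

For $i\ge2$, differentiating \eqref{poisson} gives
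\[
\hat F_i-e^{-\lambda_0}\hat F_{i-1}=-\dot\lambda_0\,e^{-(i+s)\lambda_0-\ii k\cdot\xi}+O(\ve_ne^{-\kappa i}),
\]
where the error collects the terms with $l\ne0$. By Parseval's identity, the total squared norm of the remaining slices is at most a constant times
\[
\ve_n^2+\ve_n^2\sum_{i=2}^{M^2}M^{-d}\sum_k\big(|k|^2+\rho_n^{-2}\big)e^{-\kappa i|k|^2}
\lesssim\ve_n^2+\ve_n^2\sum_{i=2}^{M^2}\big(i^{-d/2-1}+\rho_n^{-2}i^{-d/2}\big).
\]
Since $\sum_{i\le M^2}i^{-d/2}\asymp\rho_n^2$, this is $O(\ve_n^2)$. \qed

\subsubsection{Proof of Lemma \ref{lem:affine}}

The density of $N_vX+V_v$ is $f_v(y)=|\det N_v|^{-1}\prod_ig_0\big((N_v^{-1}(y-V_v))_i\big)$. It is continuously differentiable in $v$. So it suffices to prove that $\int|\dot f_v|\lesssim E[\|W\|]$, where $W:=N_v^{-1}(\dot N_vX+\dot V_v)$.

Put $\bar X:=X-E[X]$, $F:=N_v^{-1}\dot N_v$ and $\bar W:=E[W]$, so that $W=F\bar X+\bar W$. Let $\ell:=g_0'/g_0$. The score $\dot f_v/f_v$, evaluated at $N_vX+V_v$, equals
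\[
-\sum_{i,j}F_{ij}\big\{\ell(X_i)\bar X_j+I(i=j)\big\}-\sum_i\ell(X_i)\bar W_i .
\]
By the choice of $g_0$, the variable $\ell(X_i)$ is square integrable. Integration by parts gives $E[\ell(X_i)]=0$ and $E[\ell(X_i)\bar X_i]=-1$. The terms in braces are therefore centered, and the one indexed by $(i,j)$ is uncorrelated with all others except possibly the one indexed by $(j,i)$. It follows that
\[
\Big(\int|\dot f_v|\Big)^2\lesssim\sum_{i,j}F_{ij}^2+\|\bar W\|^2\lesssim E[\|W\|^2].
\]
The $\bar X_j$ are independent, centered and bounded, so expanding the fourth power gives $E[\|F\bar X\|^4]\lesssim(\sum_{i,j}F_{ij}^2)^2$. Hence $E[\|W\|^4]\lesssim E[\|W\|^2]^2$. Combined with H\"older's inequality $E[\|W\|^2]\le E[\|W\|]^{2/3}E[\|W\|^4]^{1/3}$, this yields $E[\|W\|^2]^{1/2}\lesssim E[\|W\|]$, and the lemma follows. \qed

\begin{thebibliography}{99}

\bibitem{AltTieWah24} Altmeyer, R., Tiepner, A., Wahl, M.: Optimal parameter estimation for linear SPDEs from multiple measurements. Ann. Statist. \textbf{52} (2024). arXiv:2211.02496

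\bibitem{BalCle11} Bally, V., Cl\'ement, E.: Integration by parts formula and applications to equations with jumps. Probab. Theory Related Fields \textbf{151}, 613--657 (2011)

\bibitem{BasPilPod21} Basse-O'Connor, A., Pilipauskait\.{e}, V., Podolskij, M.: Power variations for fractional type infinitely divisible random fields. Electron. J. Probab. \textbf{26} (2021). arXiv:2008.01412

\bibitem{BibTra20} Bibinger, M., Trabs, M.: Volatility estimation for stochastic PDEs using high-frequency observations. Stochastic Process. Appl. \textbf{130}, 3005--3052 (2020)

\bibitem{Cho17} Chong, C.: Stochastic PDEs with heavy-tailed noise. Stochastic Process. Appl. \textbf{127}, 2262--2280 (2017)

\bibitem{Cho20} Chong, C.: High-frequency analysis of parabolic stochastic PDEs. Ann. Statist. \textbf{48}, 1143--1167 (2020)

\bibitem{ChoDalHum19} Chong, C., Dalang, R.C., Humeau, T.: Path properties of the solution to the stochastic heat equation with L\'evy noise. Stoch. Partial Differ. Equ. Anal. Comput. \textbf{7}, 123--168 (2019)

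\bibitem{Cia18} Cialenco, I.: Statistical inference for SPDEs: an overview. Stat. Inference Stoch. Process. \textbf{21}, 309--329 (2018)

\bibitem{CleGlo15} Cl\'ement, E., Gloter, A.: Local asymptotic mixed normality property for discretely observed stochastic differential equations driven by stable L\'evy processes. Stochastic Process. Appl. \textbf{125}, 2316--2352 (2015)

\bibitem{DavKniLiu92} Davis, R.A., Knight, K., Liu, J.: M-estimation for autoregressions with infinite variance. Stochastic Process. Appl. \textbf{40}, 145--180 (1992)

\bibitem{DufEac42} Duffin, R.J., Eachus, J.J.: Some notes on an expansion theorem of Paley and Wiener. Bull. Amer. Math. Soc. \textbf{48}, 850--855 (1942)

\bibitem{HilTra21} Hildebrandt, F., Trabs, M.: Parameter estimation for SPDEs based on discrete observations in time and space. Electron. J. Stat. \textbf{15}, 2716--2776 (2021)

\bibitem{HueRoz95} Huebner, M., Rozovskii, B.L.: On asymptotic properties of maximum likelihood estimators for parabolic stochastic PDE's. Probab. Theory Related Fields \textbf{103}, 143--163 (1995)

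\bibitem{IvaKulMas15} Ivanenko, D., Kulik, A.M., Masuda, H.: Uniform LAN property of locally stable L\'evy process observed at high frequency. ALEA Lat. Am. J. Probab. Math. Stat. \textbf{12}, 835--862 (2015)

\bibitem{KaiUch21} Kaino, Y., Uchida, M.: Parametric estimation for a parabolic linear SPDE model based on discrete observations. J. Statist. Plann. Inference \textbf{211}, 190--220 (2021)

\bibitem{KulMas26} Kulyk, O.M., Masuda, H.: LAD estimation of locally stable SDE. arXiv:2603.28564 (2026)

\bibitem{LasPen18} Last, G., Penrose, M.: Lectures on the Poisson Process. Cambridge University Press (2018)

\bibitem{MasMerUeh23} Masuda, H., Mercuri, L., Uehara, Y.: Quasi-likelihood analysis for Student-L\'evy regression. arXiv:2306.16790 (2023)

\bibitem{Rai00} Raible, S.: L\'evy Processes in Finance: Theory, Numerics, and Empirical Facts. PhD thesis, Universit\"at Freiburg (2000)

\bibitem{RajRos89} Rajput, B.S., Rosi\'nski, J.: Spectral representations of infinitely divisible processes. Probab. Theory Related Fields \textbf{82}, 451--487 (1989)

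\bibitem{Tod13} Todorov, V.: Power variation from second order differences for pure jump semimartingales. Stochastic Process. Appl. \textbf{123}, 2829--2850 (2013)

\end{thebibliography}

\end{document}
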